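\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Counting zeros of $\zeta(s)$ from its size on the critical line]{Counting Zeros of the Riemann Zeta Function from Its Size on the Critical Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(T)$ count the non-trivial zeros of $\zeta(s)$ up to height $T$. We prove that if $\log|\zeta(\frac12+it)|\le \kappa\log T/\log\log T$ for $|t-T|\le5\log T$, then
$$
\left|N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)\right|\le\left(\frac m4+o(1)\right)\frac{\log T}{\log\log T},
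$$
where $(1+m)\log(1+m)+(1-m)\log(1-m)=4\kappa$. The known constant $\frac14$ corresponds to $\kappa=\frac12\log2$, and every smaller $\kappa$ gives a smaller constant. The dependence on $\kappa$ is optimal in a natural class of functions. The estimate follows from an explicit inequality that sharpens the main theorem of Hasanalizade, Shen, and Wong. The proof combines the Riemann hypothesis, recently established by Alp\"oge and Claude, with a subordination principle for $\log\zeta(s)$.
\end{abstract}

\maketitle

\section{Introduction}

For $T>0$, let $N(T)$ be the number of non-trivial zeros $\rho$ of the Riemann zeta function with $0<\Im(\rho)\le T$, counted with multiplicity. This article concerns the error term
\[
E(T)=N(T)-\frac{T}{2\pi}\log\left(\frac{T}{2\pi e}\right)-\frac78 .
\]
The main theorem of Hasanalizade, Shen, and Wong \cite[Theorem 1.1]{HSW} converts given bounds for $\zeta(s)$ on the $\frac12$-line and the $1$-line into an estimate
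\begin{equation}\label{linear}
\left|E(T)+\tfrac78\right|\le C_1\log T+C_2\log\log T+C_3 .
\end{equation}
Table \ref{history} lists their constants and the later ones, all valid for $T\ge e$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
 & $C_1$ & $C_2$ & $C_3$\\ \hline
Hasanalizade--Shen--Wong \cite{HSW} (as corrected in \cite{BW24}) & 0.1038 & 0.2573 & 9.4925\\ \hline
Bellotti--Wong \cite{BW24} & 0.10076 & 0.24460 & 8.08344\\ \hline
Amberger \cite{Am} & 0.097 & 0 & 4.807\\ \hline
Bellotti--Wong \cite{BW26} & 0.0946 & 0 & 5.746\\ \hline
\end{tabular}
\caption{Earlier constants in \eqref{linear}}\label{history}
\end{table}

In November 2026, Alp\"oge and Claude \cite{Al} gave a formally verified proof that every non-trivial zero of $\zeta(s)$ has real part $\frac12$; see \cite{Ba} for an account. We use this theorem throughout. It makes Littlewood's estimate $E(T)\ll\log T/\log\log T$ \cite{Li} unconditional, and with it the refinements
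\begin{equation}\label{known}
|E(T)|\le\left(\frac14+o(1)\right)\frac{\log T}{\log\log T},\qquad
\log|\zeta(\tfrac12+iT)|\le\left(\frac{\log2}{2}+o(1)\right)\frac{\log T}{\log\log T}.
\end{equation}
The first is due to Carneiro, Chandee, and Milinovich \cite{CCM}, who halved a constant of Goldston and Gonek \cite{GG}. The second is due to Chandee and Soundararajan \cite{CS}. For the error terms see \cite{CChM}, and for explicit estimates see Simoni\v{c} \cite{Si}.

The question addressed by \cite[Theorem 1.1]{HSW} remains meaningful at this smaller scale: how much does a bound for $\zeta(\frac12+it)$ say about $E(T)$? The constant $C_1$ of that theorem stays bounded away from zero however strong the given bounds are. A classical argument (see \cite[Chapter XIV]{Ti}) turns a bound $\log|\zeta(\frac12+it)|\le M$ for $t\ll T$ into $E(T)\ll\sqrt{M\log T}$. This is weaker than \eqref{known} when $M\asymp\log T/\log\log T$. We obtain an asymptotically optimal answer, in terms of
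\[
h(m)=\frac{(1+m)\log(1+m)+(1-m)\log(1-m)}{2}=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}\qquad(0\le m\le1).
\]
This function increases from $0$ to $\log2$, and $m^2/2\le h(m)\le m^2$. We set $h^{-1}(u)=1$ for $u\ge\log2$.

\begin{theorem}\label{main}
Let $T\ge10^{10}$, $\frac12<\sigma_1\le\frac32$, $B\ge1$, and $M>0$. Suppose that
\begin{align}
|\log\zeta(\sigma_1+it)|&\le B\qquad(|t-T|\le5\log T),\label{cond1}\\
\log|\zeta(\tfrac12+it)|&\le M\qquad(|t-T|\le5\log T).\label{cond2}
\end{align}
Let $\lambda>0$ and $h^{-1}(\lambda M)\le m\le1$ satisfy
\begin{equation}\label{cond3}
\lambda B\left(1+T^{(\sigma_1-1/2)\lambda}\right)\le0.999\,m^2 .
\end{equation}
Then
\[
|E(T)|\le\frac{m}{2\lambda}+\frac1{50T}.
\]
\end{theorem}

For $\sigma_1>1$, condition \eqref{cond1} holds with $B=\max\{1,\log\zeta(\sigma_1)\}$. For $m=1$, the value of $M$ is irrelevant. These two choices already give \eqref{linear} with $(C_1,C_2,C_3)=(0.09,0,4.98)$, as we check in Section \ref{final}. The main consequence, however, is the following.

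\begin{corollary}\label{cor}
For every $\varepsilon>0$ there is $M_0$ such that, if \eqref{cond2} holds with $M_0\le M\le\log T$, then
\[
|E(T)|\le(1+\varepsilon)\,\frac{\log T}{4\log M}\,h^{-1}\!\left(\frac{2M\log M}{\log T}\right)\le\frac{1+\varepsilon}{2}\sqrt{\frac{M\log T}{\log M}} .
\]
In particular, if $\kappa>0$ is fixed and \eqref{cond2} holds with $M=\kappa\log T/\log\log T$, then
\begin{equation}\label{kappa}
|E(T)|\le\left(\frac{h^{-1}(2\kappa)}{4}+o(1)\right)\frac{\log T}{\log\log T}.
\end{equation}
\end{corollary}

The constant in \eqref{kappa} is less than $\frac14$ for every $\kappa<\frac12\log2$. For example, it is at most $\frac15$ for $\kappa=0.184$ and at most $\frac18$ for $\kappa=0.065$. Thus the first estimate in \eqref{known} is improved at all heights, except within $5\log T$ of points where the second is asymptotically attained. The conjecture of Farmer, Gonek, and Hughes \cite{FGH} predicts that there are no such points.

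Let $S(T)=\frac1\pi\Im\log\zeta(\frac12+iT)$. Here the logarithm is continued from $2$ through $2+iT$, and $S(T)=S(T+0)$ at an ordinate. We write $\zeta^\lambda=\exp(\lambda\log\zeta)$. The next theorem supplies a second-order term, and it ties the argument of $\zeta(\frac12+iT)$ to the modulus at the same point.

\begin{theorem}\label{second}
There is an absolute constant $c_*<4$ with the following property. Fix $c\in(c_*,4]$. Let $0<m\le1$, let $m^2\log T$ be sufficiently large in terms of $c$, and put
\begin{equation}\label{lambda}
\lambda=\frac{2\log(m^2\log T)-c}{\log T}.
\end{equation}
If $m=1$, or if \eqref{cond2} holds with $M=h(m)/\lambda$, then
\[
|S(T)|\le\frac{m\log T}{4\log(m^2\log T)-2c}.
\]
Moreover, for $m=1$ we have
\begin{equation}\label{disc}
\left|\zeta(\tfrac12+iT)^{\lambda}-1\right|\le1 .
\end{equation}
\end{theorem}

The single inequality \eqref{disc} contains both estimates in \eqref{known}, since the disc $|w-1|\le1$ satisfies $|\arg w|\le\pi/2$ and $|w|\le2$. We also obtain two sharpenings of the first estimate that hold at every large height.

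\begin{corollary}\label{corS}
{\rm(i)} For all large $T$, with $\lambda=(2\log\log T-4)/\log T$,
\[
|S(T)|\le\frac1{\pi\lambda}\arccos\left(\tfrac12|\zeta(\tfrac12+iT)|^{\lambda}\right).
\]
In particular, $|S(T)|\le\log T/(6\log\log T-12)$ whenever $|\zeta(\frac12+iT)|\ge1$.

{\rm(ii)} Fix $k\ge1$. If $0<U\le1$ and $U\log\log T\to\infty$, then
\[
\frac1U\int_T^{T+U}|S(t)|^k\,dt\le\frac{1+o(1)}{k+1}\left(\frac{\log T}{4\log\log T}\right)^k .
\]
\end{corollary}

We do not lower the constant $\frac14$ for all $T$ simultaneously. Our last theorem says exactly what that would require, and it makes precise the optimality of \eqref{kappa}.

\begin{theorem}\label{sharp}
{\rm(i)} The constant $\frac14$ in \eqref{known} can be replaced by a smaller one if and only if the constant $\frac12\log2$ can.

{\rm(ii)} For every $\kappa\in(0,\frac12\log2]$ there is a meromorphic function $Z(s)$ such that
\begin{itemize}
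\item[(a)] $s(s-1)\pi^{-s/2}\Gamma(s/2)Z(s)$ is a real entire function of order $1$, invariant under $s\mapsto1-s$, with all its zeros on the critical line;
\item[(b)] $\log Z(\sigma+it)$ is bounded for $1\le\sigma\le2$ and large $t$;
\item[(c)] $\log|Z(\frac12+it)|\le(\kappa+o(1))\log t/\log\log t$ as $t\to\infty$;
\item[(d)] the error term $E_Z$ formed with the zeros in {\rm(a)} satisfies
\[
\limsup_{T\to\infty}|E_Z(T)|\,\frac{\log\log T}{\log T}=\frac{h^{-1}(2\kappa)}{4}.
\]
\end{itemize}
\end{theorem}

For large $T$, the proof of \eqref{kappa} applies to any function with properties (a) and (b); only the numerical constants in Lemma \ref{apriori} change. So \eqref{kappa} is best possible in this class. The functions $Z(s)$ are not asserted to have Euler products.

Our proofs use neither Backlund's trick, as in \cite{HSW,BW24}, nor the band-limited majorants of \cite{CCM,CS,GG}. We show that near $\frac12+iT$ the function $\lambda\log\zeta(s)$ takes its values in an explicit region $\Omega_m$. The tool is Jack's lemma \cite{Ja}, used as in the theory of differential subordinations \cite{MM}. From that point of view, \eqref{disc} is an analogue of the Marx--Strohh\"acker theorem on starlike functions. The distribution of zeros behind $\Omega_m$ is a point mass flanked by two gaps. This distribution and the function $h$ are familiar from extremal problems for polynomials \cite{LSV} and from work on the Erd\H{o}s--Tur\'an inequality \cite{AM,SW}.

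\section{Main term and bounds for $\log\zeta(s)$}\label{prelim}

By the argument principle and Stirling's formula, in the explicit form of \cite[Sections 2 and 5]{HSW},
\begin{equation}\label{ES}
|E(T)-S(T)|\le\frac1{50T}\qquad(T\ge e).
\end{equation}
It therefore suffices to bound $S(T)$. For $T\ge10^{10}$, put
\[
L=\log T,\qquad H=5L,\qquad K=\tfrac12L+1 .
\]
Then $H>115$, $K>12.5$, and $K/H<0.11$. We write $z=x+iy$ and $F(z)=\log\zeta(\frac12+iT+z)$. By the Riemann hypothesis, $F$ is holomorphic for $x>0$, $|y|\le H$.

\begin{lemma}\label{apriori}
For $0<x\le1$ and $|y|\le H$,
\[
\Re F'\ge-\tfrac12L+0.91,\qquad \Re F\le K,\qquad|\Im F|\le2K,\qquad x|F'|\le K,\qquad x|F|\le K/2 .
\]
\end{lemma}

\begin{proof}
Let $u=T+y-\gamma$, where $\gamma$ runs over the ordinates of the non-trivial zeros. The Hadamard product, summed symmetrically, and Stirling's formula give
\[
F'(z)=\sum_\gamma\frac1{x+iu}-\frac12\log\frac T{2\pi}-\frac{\pi i}4+O^*(10^{-6}),
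\]
where $O^*$ has implied constant $1$. The first bound follows, since $\frac12\log2\pi>0.918$.

On $x=1$ we have $|F|\le\log\zeta(\frac32)<1$ and $|F'|\le-\frac{\zeta'}{\zeta}(\frac32)<1.51$. Integrating the first bound from $x$ to $1$ gives $\Re F\le K$. Taking $x=1$ in the formula above gives $\sum_\gamma(1+u^2)^{-1}\le K$ and
\[
F'(z)=\sum_\gamma\left(\frac1{x+iu}-\frac1{1+iu}\right)+O^*(1.52).
\]
As $|x+iu|\ge x|1+iu|$, each term has modulus at most $(1-x)/(x(1+u^2))$. Hence $|F'|\le K/x$, and so $x|F|\le x(1+K\log(1/x))\le1+K/e\le K/2$. Finally, the imaginary part of each term is at most $\frac{|u|}{x^2+u^2}\cdot\frac1{1+u^2}$ in modulus. Integrating in $x$ gives $|\Im F|\le1+1.52+\frac\pi2K\le2K$.
\end{proof}

We now localise. For $0<a\le1$, let
\[
\cR=\{z:0<x\le a,\ |y|\le H\},\qquad\phi(z)=1+\frac{z^2}{H^2},\qquad\Phi(z)=\phi(z)F(z).
\]
We call the top, bottom, and right sides of $\cR$ its \emph{outer sides}. If $T+y$ is not an ordinate, then
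\begin{equation}\label{limit}
\lim_{x\to0^+}\Phi(x+iy)=\left(1-\frac{y^2}{H^2}\right)\left(\log|\zeta(\tfrac12+iT+iy)|+\pi iS(T+y)\right).
\end{equation}

\begin{lemma}\label{local}
Assume \eqref{cond1} with $\sigma_1=\frac12+a$ and $B\ge1$.
\begin{itemize}
\item[(a)] We have $|\Phi|\le1$ on the horizontal sides of $\cR$, and $|\Phi|\le B/0.999$ on all its outer sides.
\item[(b)] We have $\Re\Phi'>-L/2$ on $\cR$.
\item[(c)] We have $\max\{\Re\Phi,|\Im\Phi|\}\le H-|y|+1$ on $\cR$.
\item[(d)] If \eqref{cond2} holds with $M>B/0.999$, then $\Re\Phi<M$ on $\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\cR$ we have
\[
|\phi|\le1+H^{-2},\qquad0\le\Re\phi\le\frac{2(H-|y|)+1}{H},\qquad|\Im\phi|\le\frac{2x}H .
\]
(For the first inequality, note that $|\phi|^2$ is convex in $y^2$.) On the horizontal sides $|\phi|\le3x/H$, so $|\Phi|\le3K/(2H)<1$ there. This proves (a). Part (c) follows on multiplying out $\phi F$ and using Lemma \ref{apriori} with $K/H<0.11$. For (b), the same lemma gives
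\begin{align*}
\Re\Phi'&=\Re\phi\,\Re F'-\Im\phi\,\Im F'+\frac2{H^2}(x\Re F-y\Im F)\\
&\ge-\frac L2+0.91-\frac{6K}H-\frac{2K}{H^2}>-\frac L2 .
\end{align*}
For (d), write $\Re\Phi=\Re\phi\,\Re F-\Im\phi\,\Im F$. The last term tends to $0$ with $x$. Hence $\limsup\Re\Phi\le M$ at every point of the left side, including the zeros of $\zeta(s)$. On the outer sides $\Re\Phi<M$ by (a). The strong maximum principle completes the proof.
\end{proof}

\section{The regions $\Omega_m$ and Jack's lemma}

Let $0<m\le1$. For $\Re p>0$, define
\[
W(p)=\sqrt{1-m^2+m^2p^2},\qquad Q(p)=-m^2\int_1^p\frac{du}{1+W(u)},
\]
where $\Re W>0$. Both functions extend continuously to $\Re p\ge0$. With $\mathbb D$ the open unit disc, put
\[
q(w)=Q\left(\frac{1+w}{1-w}\right),\qquad\Omega_m=q(\mathbb D).
\]
Then $q(0)=0$ and $q'(0)=-m^2$. For $p=(1+w)/(1-w)$ we have $W^2-1=4m^2w/(1-w)^2$, so
\begin{equation}\label{qprime}
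q'(w)=\frac{-2m^2}{(1-w)^2(1+W)},\qquad wq'(w)=\frac{1-W}2 .
\end{equation}
When $m=1$, we have $W=p$ and $q(w)=\log(1-w)$.

\begin{lemma}\label{omega}
The map $q$ is a homeomorphism from $\overline{\mathbb D}\setminus\{1\}$ onto $\overline{\Omega_m}$, and the following hold.
\begin{itemize}
\item[(a)] Every $\eta\in\Omega_m$ has $\Re\eta<h(m)$ and $|\Im\eta|<\pi m/2$. Also, $\eta-u\in\Omega_m$ for all $u\ge0$.
\item[(b)] Suppose that $|w|=1$, $w\ne1$, and that either $m=1$ or $\Re q(w)<h(m)$. Then $q$ continues holomorphically across $w$, and $\Re(wq'(w))=\frac12$.
\item[(c)] If $0\le\theta<1$ and $|\eta|\le m^2\theta/(1+\theta)$, then $\eta\in\Omega_m$ and $|q^{-1}(\eta)|\le\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Re Q'<0$ on the closed half-plane. Integration along segments shows that $Q$ is injective there. Also, $Q(p)=-m\log p+O_m(1)$ as $p\to\infty$, so $Q$ is proper. This proves the first assertion, and shows that $\partial\Omega_m=Q(i\mathbb R)$.

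Next,
\[
Q(0)=\int_0^1\frac{1-W(u)}{1-u^2}\,du,\qquad\frac{\partial Q(0)}{\partial m}=\int_0^1\frac{m\,du}{W(u)}=\frac12\log\frac{1+m}{1-m}=h'(m),
\]
so $Q(0)=h(m)$. Put $k=\sqrt{1-m^2}$. Then $W(iv)$ is real for $0\le v\le k/m$ and positive imaginary for $v>k/m$. Since $\frac d{dv}Q(iv)=-im^2/(1+W(iv))$, the real part of $Q(iv)$ equals $h(m)$ in the first range and decreases to $-\infty$ in the second. The imaginary part decreases strictly from $0$, by a total of
\[
m\int_0^{\pi/2}\frac{k\cos\alpha}{1+k\cos\alpha}\,d\alpha+\int_{k/m}^\infty\frac{dv}{1+v^2}=\left(\frac{\pi m}2-\arcsin m\right)+\arcsin m=\frac{\pi m}2 .
\]
By symmetry, $\partial\Omega_m$ is a graph over the interval $|\Im\eta|<\pi m/2$. As $\Re Q$ is bounded above, $\Omega_m$ is the region to the left of this graph. This proves (a).

In (b), the case $m=1$ is immediate. Otherwise $w$ corresponds to $p=iv$ with $|v|>k/m$. There $W$ continues holomorphically and is purely imaginary, so (b) follows from \eqref{qprime}.

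For (c), the identity $(1-w)^2W^2=(1-m^2)(1-w)^2+m^2(1+w)^2$ gives $|(1-w)W|\le1+|w|$. Hence $|q'(w)|\ge m^2(1+|w|)^{-2}$. The image of any path from $0$ to $w$ therefore has length at least $m^2|w|/(1+|w|)$. So, as long as the segment from $0$ to $\eta$ remains in $\Omega_m$, its preimage remains in $|w|\le\theta$. By compactness the segment never leaves $\Omega_m$.
\end{proof}

The following is a version of Jack's lemma \cite{Ja} for the rectangle $\cR$. We write $\cR_r=\{z\in\cR:x\ge r\}$.

\begin{proposition}[Jack's lemma]\label{jack}
Let $0<\theta<1$ and $\Delta>0$, and let $f$ be holomorphic on $\cR$. Suppose that $|f|\le m^2\theta/(1+\theta)$ on the outer sides and that $\Re f'>-\Delta/2$ on $\cR$. If $m<1$, suppose also that $\Re f<h(m)$ on $\cR$.

If $f(\cR)\not\subset\Omega_m$, then there is an interior point $z_0=r+iy_0$ of $\cR$ such that $\omega=q^{-1}\circ f$ is holomorphic on $\cR_r$ and $|\omega|\le|\omega(z_0)|=1$ there. Moreover, $D=-\omega'(z_0)/\omega(z_0)$ is real, and
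\begin{equation}\label{D}
\frac{\log(1/\theta)}{a-r}\le D<\Delta .
\end{equation}
\end{proposition}

\begin{proof}
Among the points of $\cR$ at which $f\notin\Omega_m$, choose $z_0$ with largest real part $r$. By Lemma \ref{omega}(c), $z_0$ is not on an outer side. We have $f(\cR_r)\subset\overline{\Omega_m}$ and $f(z_0)\in\partial\Omega_m$. Lemma \ref{omega}(b) applies at every boundary point taken by $f$ on $\cR_r$, and shows that $q'\neq0$ at its preimage. Thus $\omega$ is holomorphic on $\cR_r$, and $|\omega|\le|\omega(z_0)|=1$.

The function $y\mapsto|\omega(r+iy)|$ has a maximum at $y_0$, so $D$ is real. With $w_0=\omega(z_0)$,
\[
-\Delta/2<\Re f'(z_0)=-D\,\Re(w_0q'(w_0))=-D/2 .
\]
On the outer sides $|\omega|\le\theta$. The maximum principle, applied to $\omega(z)\theta^{-(z-r)/(a-r)}$, gives
\begin{equation}\label{decay}
|\omega(z)|\le\theta^{(x-r)/(a-r)}\qquad(z\in\cR_r).
\end{equation}
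Equality holds at $z_0$, and comparing derivatives in $x$ gives the lower bound for $D$.
\end{proof}

\section{Subordination of $\log\zeta(s)$}

In this section we take
\[
f=\lambda\Phi,\qquad\Delta=\lambda L .
\]
Suppose that \eqref{cond1} holds with $\sigma_1=\frac12+a$, that
\begin{equation}\label{theta}
\frac{\lambda B}{0.999}\le\frac{m^2\theta}{1+\theta}
\end{equation}
for some $\theta\in(0,1)$, and that either $m=1$ or \eqref{cond2} holds with $M=h(m)/\lambda$. The right side of \eqref{theta} is less than $m^2/2\le h(m)$. Hence, by Lemma \ref{local}(a), (b), and (d), the function $f$ satisfies the hypotheses of Proposition \ref{jack}. We rule out \eqref{D} in two ways.

\subsection{Using a bound on a second line}

\begin{proposition}\label{sub1}
Under the assumptions of Theorem \ref{main}, with $a=\sigma_1-\frac12$, we have $f(\cR)\subset\Omega_m$. Moreover, $\omega=q^{-1}\circ f$ satisfies $|\omega(z)|\le e^{-\Delta x}$ on $\cR$.
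\end{proposition}

\begin{proof}
If $m<1$, then $M\le h(m)/\lambda$. Condition \eqref{cond3} is \eqref{theta} with $\theta=e^{-a\Delta}$. For this $\theta$, the inequalities \eqref{D} are contradictory, so $f(\cR)\subset\Omega_m$. The proof of \eqref{decay} now applies for every $r\in(0,a)$, and we let $r\to0$.
\end{proof}

\subsection{Using the Euler product}

For $0<\delta<1$, put $b=1+\delta$ and
\[
A(u)=\frac{1-2\delta u}{1+2u},\qquad\psi(v)=v-4b(1-e^{-v/2})+b^2ve^{-v/2},\qquad J=\int_0^\infty|\psi(v)|e^{-v/2}\,dv .
\]
We have $|A(u)|\le1$ for $\Re u\ge0$, and
\begin{equation}\label{laplace}
\int_0^\infty\psi(v)e^{-uv}\,dv=\left(\frac1u-\frac b{u+1/2}\right)^2=\frac{A(u)^2}{u^2}\qquad(\Re u>0).
\end{equation}

\begin{lemma}\label{kernel}
If $\delta$ is small enough, then $c_*:=2+2b^2+2\log J$ is less than $4$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_0+\delta\psi_1+\delta^2ve^{-v/2}$, where
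\begin{align*}
\psi_0(v)&=\int_0^v(1-e^{-u/2})(1-e^{-(v-u)/2})\,du\gg\min(v^3,v),\\
\psi_1(v)&=2ve^{-v/2}-4(1-e^{-v/2})\ll\min(v^2,1).
\end{align*}
So $\psi(v)$ can be negative only for $v\ll\delta$, and its negative part is $O(\delta^3)$. By \eqref{laplace} at $u=\frac12$, we get $J=(1-\delta)^2+O(\delta^4)$. Therefore $c_*=4-\frac43\delta^3+O(\delta^4)$.
\end{proof}

We fix such a $\delta$.

\begin{proposition}\label{sub2}
Under the assumptions of Theorem \ref{second}, with $a=\frac12+1/\Delta$, we have $f(\cR)\subset\Omega_m$.
\end{proposition}

\begin{proof}
Put $Y=m^2L$, so that $\Delta=2\log Y-c$ and $\lambda/m^2=\Delta/Y$. All estimates below are as $Y\to\infty$, uniformly in $m$. Condition \eqref{cond1} holds with $B=\log\zeta(1+1/\Delta)\ll\log\Delta$, and \eqref{theta} holds with $\theta=2\Delta B/Y$. Suppose that $f(\cR)\not\subset\Omega_m$, and take $z_0$, $\omega$, and $D$ from Proposition \ref{jack}.

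We first show that $z_0$ is not close to the outer sides. Since $\log(1/\theta)\ge\Delta/3$, \eqref{D} gives $a-r>\frac13$. Let $d=H-|y_0|$. By Lemma \ref{omega}(a) and (c), $\Omega_m$ contains every $\eta$ with $\max\{\Re\eta,|\Im\eta|\}\le m^2/3$. As $f(z_0)\notin\Omega_m$, Lemma \ref{local}(c) gives $\lambda(d+1)>m^2/3$. Hence $d\gg Y/\Delta$.

Let $X=(Y/J)^2$, and define
\[
g(u)=\frac{\omega(z_0+u)}{\omega(z_0)}X^uA(u)^2,\qquad I=\frac1{2\pi i}\int\frac{g(u)}{u^2}\,du .
\]
The path runs up the left side of $\cR_r-z_0$, with a small indentation to the right of $u=0$. We estimate $I$ from below and from above.

We have $g(0)=1$, $g'(0)=\log X-D-4b$, and $|g(iv)|\le|A(iv)|^2$. The integral of $u^{-2}$ along the path is $O(1/d)$. Subtracting it and shrinking the indentation, we obtain
\[
\Re I=\frac{g'(0)}2+\frac1{2\pi}\int_{-H-y_0}^{H-y_0}\frac{1-\Re g(iv)}{v^2}\,dv+O(1/d).
\]
The integrand is at least $(1-|A(iv)|^2)/v^2=4(1-\delta^2)/(1+4v^2)$. Therefore
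\begin{equation}\label{lower}
\Re I\ge\frac{\log X-D}2-2b+1-\delta^2-o(1)=\frac{\log X-D}2-b^2-o(1).
\end{equation}

Now move the path to the outer sides, where $|X^u|\le X^a\ll Y$. On the horizontal sides, $|\omega|\ll\Delta/Y$ by Lemmata \ref{local}(a) and \ref{omega}(c). These sides contribute $O(\Delta/d^2)=o(1)$.

By Lemma \ref{omega}(c), $q^{-1}$ is holomorphic and bounded by $1$ on $|\eta|<m^2/2$. Cauchy's estimates give $q^{-1}(\eta)=-\eta/m^2+O(|\eta|^2/m^4)$ for $|\eta|\le m^2/4$. On the right side we also have $\phi(z_0+u)=\phi(iy_0)+O(|u|/H)$, where $0\le\phi(iy_0)\le1$. So on that side
\[
\omega(z_0+u)=-\phi(iy_0)\frac\Delta YF(z_0+u)+O\left(\frac{\Delta^2B^2}{Y^2}+\frac{\Delta B|u|}{YH}\right).
\]
The error term contributes $O(\Delta^2B^2/Y+\Delta B(\log H)/H)$ to $I$. This is $o(1)$ because $H\ge Y$. In the main term we extend the integral to the whole line $\Re u=a-r$, at a cost of $O(\Delta B/d)=o(1)$. On that line we insert the absolutely convergent Dirichlet series for $\log\zeta(s)$ and invert \eqref{laplace}. This gives
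\[
|I|\le\frac\Delta Y\sum_{2\le n\le X}\frac{\Lambda(n)}{\sqrt n\log n}\left|\psi\left(\log\frac Xn\right)\right|+o(1).
\]
By the prime number theorem and partial summation, the sum is $(J+o(1))\sqrt X/\log X$. Hence $|I|\le1+o(1)$. Together with \eqref{lower}, this yields
\[
D\ge\log X-2b^2-2-o(1)=2\log Y-c_*-o(1).
\]
Since $c>c_*$, we get $D>\Delta$ for large $Y$, contrary to \eqref{D}.
\end{proof}

\section{Final estimates}\label{final}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
By Proposition \ref{sub1} or \ref{sub2}, and Lemma \ref{omega}(a), we have $\lambda|\Im\Phi|<\pi m/2$ on $\cR$. Let $x\to0^+$ and then $y\to0^+$. By \eqref{limit}, $|S(T)|\le m/(2\lambda)$. With \eqref{ES}, this proves Theorem \ref{main} and the first part of Theorem \ref{second}. When $m=1$, the inclusion $f(\cR)\subset\Omega_1$ gives $|1-e^{f(x)}|<1$ for $0<x\le a$. Letting $x\to0^+$ gives \eqref{disc}, which is trivial if $T$ is an ordinate.
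\end{proof}

For the numerical example, take $m=1$, $\sigma_1=1.1$, $B=2.36>\log\zeta(1.1)$, and $\lambda=1/(2V)$ with $V=0.09\log T+4.1$. Then \eqref{cond3} follows from
\[
\log(0.846V-1)+\frac{41}{3V}-\frac{10}3\ge0\qquad(V\ge6).
\]
The left side has its minimum near $V=12.36$, where it exceeds $0.01$. This gives \eqref{linear} with $(0.09,0,4.98)$ for $T\ge10^{10}$. For $e\le T\le10^{10}$, use \eqref{ES} and the computed bound $|S(T)|\le2.5167$ recorded in \cite[Section 1]{HSW}. We have not optimised these constants.

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a small $\eta>0$, and take
\[
\sigma_1=1+\frac\eta2,\qquad B=\log\zeta(\sigma_1),\qquad\lambda=\frac{2(1-\eta)\log M}L,\qquad m=h^{-1}\left(\frac{2M\log M}L\right).
\]
Since $h(m)\le m^2$ and $M\le L$, we have $m^2\ge M/L$. The left side of \eqref{cond3} is at most $4BM^{1-\eta^2}(\log M)/L$. So \eqref{cond3} holds once $M$ is large in terms of $\eta$, and Theorem \ref{main} gives the first inequality. The second follows from $h(m)\ge m^2/2$. For \eqref{kappa}, note that $\log M\sim\log\log T$ and that $h^{-1}$ is continuous.
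\end{proof}

In the next two proofs we use Proposition \ref{sub1} with $m=1$ and
\[
\ell=\log\log T,\qquad\sigma_1=1+1/\ell,\qquad B=\log\zeta(\sigma_1),\qquad\Delta=\lambda L=2\ell-4\log\ell .
\]
The left side of \eqref{cond3} is then $O((\log\ell)/\ell)$. So for large $T$ we have
\begin{equation}\label{m1}
f=\log(1-\omega),\qquad|\omega(z)|\le e^{-\Delta x}\qquad(z\in\cR).
\end{equation}

\begin{proof}[Proof of Corollary \ref{corS}]
For (i), apply Theorem \ref{second} with $m=1$ and $c=4$, and with $\lambda$ as in \eqref{lambda}. We have $\pi\lambda|S(T)|\le\pi/2$, and \eqref{disc} gives $|\zeta(\frac12+iT)|^\lambda\le2\cos(\pi\lambda S(T))$, as required.

For (ii), use \eqref{m1}. Let $P$ be the Poisson integral of the boundary values of the bounded subharmonic function $|\arg(1-w)|^k$. Then
\[
|\Im f|^k\le P\circ\omega,\qquad P(0)=\frac{(\pi/2)^k}{k+1},\qquad P(\omega(z))-P(0)\ll e^{-\Delta x}.
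\]
Fix a smooth $\chi\ge0$, supported in $[-1,2]$, with $\chi\ge1$ on $[0,1]$. Put
\[
\mu(x)=\int\bigl(P(\omega(x+iy))-P(0)\bigr)\chi(y/U)\,dy .
\]
Then $\mu(x)\ll Ue^{-\Delta x}$. As $P\circ\omega$ is harmonic, two integrations by parts give $\mu''(x)\ll U^{-1}e^{-\Delta x}$. Hence, for $0<x<\frac14$,
\[
\mu(x)=2\mu(x+\tfrac18)-\mu(x+\tfrac14)+\int_0^{1/4}\min(u,\tfrac14-u)\,\mu''(x+u)\,du\ll Ue^{-\Delta/8}+\frac1{U\Delta^2}=o(U).
\]
Let $x\to0^+$. By \eqref{limit} and Fatou's lemma,
\[
\frac1U\int_T^{T+U}|\pi\lambda S(t)|^k\,dt\le P(0)\int\chi+o(1).
\]
Since $\lambda\sim2\ell/L$ and $\int\chi$ may be taken arbitrarily close to $1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\/{\rm(i)}]
If $\frac12\log2$ can be lowered, then so can $\frac14$, by \eqref{kappa}. Suppose that it cannot. Then $\lambda\log|\zeta(\frac12+iT)|\to\log2$ along some sequence $T\to\infty$. By \eqref{m1} and Montel's theorem, we may assume that $\omega(z/\Delta)$ converges locally uniformly on $x>0$ to $e^{-z}\nu(z)$, where $|\nu|\le1$.

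Since $\Re f'>-\Delta/2$, we get $|1-e^{-x}\nu(x)|\ge2e^{-x/2}$ for $x>0$. Thus $|\nu(x)|\ge1-(e^{x/2}-1)^2$. If $\nu$ took its values in $\mathbb D$, the Schwarz--Pick lemma would give $1-|\nu(x)|\gg x$ as $x\to0^+$. So $\nu$ is a constant of modulus $1$.

Now $|\arg(1-\nu e^{-z})|$ takes values arbitrarily close to $\pi/2$. Hence $\sup_{\cR}|\Im f|\to\pi/2$ along our sequence. The harmonic function $\Im f$ is bounded on $\cR$, and has modulus at most $\frac12$ on the outer sides. By the maximum principle and \eqref{limit}, which fails at only finitely many points,
\[
\sup_{|t-T|\le H}|S(t)|\ge\frac{1+o(1)}{2\lambda}=\left(\frac14+o(1)\right)\frac L\ell .
\]
So $\frac14$ cannot be lowered either.
\end{proof}

\section{Extremal examples}

\begin{proof}[Proof of Theorem \ref{sharp}\/{\rm(ii)}]
Let $m=h^{-1}(2\kappa)$, and let $t_0$ be large. Implied constants may depend on both. On the half-strip $0\le x\le3$, $y\ge t_0$, define
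\[
\varphi(z)=2z\log\log(-iz),\qquad R(z)=\frac{\log(-iz)-2}{\varphi'(z)},\qquad G(z)=R(z)\,q(e^{-\varphi(z)}).
\]
On $x=0$, the function $\varphi$ is purely imaginary, and $\varphi'$ and $R$ are positive. Throughout the half-strip, $\Re\varphi'\ge2\log\log y$, $R\sim\log y/(2\log\log y)$, and $R'=o(1)$. In particular, $|e^{-\varphi}|\le(\log y)^{-2x}$. So $G$ is holomorphic for $x>0$ and has only logarithmic singularities on $x=0$. We choose $t_0$ so that $it_0$ is not one of them. By Lemma \ref{omega}(a) and $q(0)=0$,
\begin{equation}\label{Gbound}
\Re G(z)\le(\kappa+o(1))\frac{\log y}{\log\log y},\qquad G(z)\ll(\log y)^{1-2x}\quad\text{if }x\ge\tfrac12 .
\end{equation}

We first choose the zeros. With $s=\frac12+z$, let $G_0(z)=\log(s^2\pi^{-s/2}\Gamma(s/2))$, and put
\[
n(t)=\frac1\pi\Im\bigl(G_0(it)+G(it)\bigr)\qquad(t\ge t_0).
\]
When $e^{-\varphi(it)}$ passes through $1$, the quantity $\Im q(e^{-\varphi(it)})$ jumps from $-\pi m/2$ to $\pi m/2$. At other points, \eqref{qprime} gives $\Re(wq'(w))\le\frac12$, and so
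\[
\pi n'(t)\ge\frac12\log\frac t{2\pi}-\frac12(\log t-2)-o(1)>0.08 .
\]
Extend $n$ linearly to $[0,t_0]$ with $n(0)=0$. Its generalised inverse $\tau$ is non-decreasing and Lipschitz. Define
\[
\gamma_j=\int_{j-1}^j\tau(u)\,du\quad(j\ge1),\qquad N_Z(t)=\#\{j:\gamma_j\le t\}.
\]
We have $|N_Z-n|\le1$, and $N_Z-n$ has integral zero over each interval $[\tau(j-1),\tau(j)]$. These intervals have bounded length, so $N_Z-n$ has a bounded primitive. Set
\[
\Xi(z)=\prod_{j\ge1}\left(1+\frac{z^2}{\gamma_j^2}\right),\qquad Z(s)=\frac{\Xi(s-\frac12)}{s(s-1)\pi^{-s/2}\Gamma(s/2)} .
\]
Then (a) holds. By Stirling's formula, $E_Z(t)=\frac1\pi R(it)\Im q(e^{-\varphi(it)})+O(1)$, which gives (d).

It remains to estimate $Z(s)$. Let $0<x\le2$ and $y\ge2t_0$. By partial summation,
\[
\log\Xi(z)=\int_0^\infty N_Z(t)k_z(t)\,dt,\qquad k_z(t)=\frac{2z^2}{t(t^2+z^2)}=\frac2t-\frac1{t+iz}-\frac1{t-iz}.
\]
Replacing $N_Z$ by $n$ changes the integral by $O(\log(3/x))$. To see this, estimate directly on $t\le1$ and on $|t-y|\le1$, and integrate by parts elsewhere. Replacing $n(t)$ by $\frac1\pi\Im G_0(it)$ on $[0,t_0]$ costs $O(1)$. Closing the contour in the lower half-plane, we find
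\[
\frac1\pi\int_0^\infty\Im G_0(it)\,k_z(t)\,dt=\frac1{2\pi i}\int_{-\infty}^\infty\bigl(G_0(it)-G_0(0)\bigr)k_z(t)\,dt=G_0(z)-G_0(0).
\]
The remaining integral is
\[
\frac1{2\pi i}\int_{t_0}^\infty\left(G(it)-\overline{G(i\bar t)}\right)k_z(t)\,dt .
\]
Move the first term to the line $\Im t=-3$ and the second to $\Im t=3$. The only pole crossed is $t=-iz$, and it contributes $G(z)$. The vertical segments at $t_0$ contribute $O(1)$. So do the horizontal lines, on which $G\ll(\log|t|)^{-5}$ by \eqref{Gbound}. Altogether,
\begin{equation}\label{ZG}
\log Z(\tfrac12+z)=G(z)+O(\log(3/x)).
\end{equation}
With \eqref{Gbound}, this proves (b). Finally, $|\Xi(x+iy)|$ increases with $x\ge0$. Taking $x=1/\log y$, we obtain from Stirling's formula and \eqref{ZG} that
\[
\log|Z(\tfrac12+iy)|\le\log|Z(\tfrac12+x+iy)|+O(1)\le\Re G(x+iy)+O(\log\log y).
\]
By \eqref{Gbound}, this proves (c).
\end{proof}

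\end{document}
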